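\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gh}{\mathfrak h}
\newcommand{\kI}{\mathcal I}
\newcommand{\ga}{\alpha}
\newcommand{\gr}{\varrho}
\newcommand{\gO}{\Omega}
\newcommand{\wU}{\widetilde U}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Time-dependent coupling and non-equilibrium steady states:\\
a proof by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-dimensional quantum well is separated from two leads by point barriers
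of strength $e^{-\ga t}$. Cornean, Neidhardt and Zagrebnov proved that the time
average of the resulting density operator converges to a steady state whose
absolutely continuous part does not depend on $\ga$. We give a short proof of
their theorem. Lowering the barriers cannot raise the energy, and this yields
one inequality comparing the gradual coupling with the sudden one. The wave
operators of the switched dynamics and the independence of $\ga$ are read off
from that inequality. The limit formula needs no decay of the initial state at
high energies.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
Cornean, Neidhardt and Zagrebnov \cite[Theorem 3.5]{CNZ}. That theorem
identifies the state in which a quantum well settles after it has been
gradually connected to two electron reservoirs. We first recall the model.

The well is an interval $\kI=(a,b)$, and the reservoirs are the two half-lines
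on either side of it. The coupled system is described in $\gH:=L^2(\dR)$ by
\[
H:=-\frac12\frac{d}{dx}\frac1{M}\frac{d}{dx}+V,\qquad
\dom(H):=\{f\in W^{1,2}(\dR): f'/M\in W^{1,2}(\dR)\}.
\]
The mass $M$ is positive, the potential $V$ is real, and
$M,1/M,V\in L^\infty(\dR)$. The pair $(M,V)$ has a constant value $(m_a,v_a)$
on $(-\infty,a]$ and a constant value $(m_b,v_b)$ on $[b,\infty)$, with
$v_a\ge v_b$. Dirichlet conditions at $a$ and $b$ give the decoupled Hamiltonian
$H_D=H_a\oplus H_\kI\oplus H_b$. We write $\chi_\kI$ for multiplication by the
characteristic function of the well.

\begin{defn}[\cite{CNZ}]\label{def}
A \emph{state} is a bounded operator $\gr\ge0$ for which $\gr\chi_\kI$ is of
trace class. It is a \emph{steady state} for a self-adjoint operator if it
commutes with all bounded Borel functions of that operator.
\end{defn}

\subsection{The strategy}

For $\ga>0$ the connection is made by the Hamiltonians
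\[
H_\ga(t):=H+e^{-\ga t}\delta(x-a)+e^{-\ga t}\delta(x-b),\qquad t\in\dR,
\]
which interpolate between $H_D$ at $t=-\infty$ and $H$ at $t=+\infty$. Let
$U(t,s)$ be their propagator and put $U(t):=U(t,0)$. Three wave operators occur:
\begin{gather*}
\gO_-:=\slim_{t\to-\infty}U(t)^*e^{-itH_D},\qquad
\gO_+:=\slim_{t\to+\infty}U(t)^*e^{-itH},\\
W_-:=\slim_{t\to-\infty}e^{itH}e^{-itH_D}P^{ac}(H_D).
\end{gather*}
Here $P^{ac}(\cdot)$ projects onto the absolutely continuous subspace
$\gH^{ac}(\cdot)$. If the system starts at $t=-\infty$ in a steady state
$\gr_D$ for $H_D$, its density operator at time $t$ is
\begin{equation}\label{rho}
\gr_\ga(t):=U(t)\gO_-\gr_D\gO_-^*U(t)^*.
\end{equation}

The obstacle is that $H_\ga(t)-H_D$ is not small in the remote past, either as
an operator or as a form. We get around it by following the energy forward in
time. The energy of a solution $u(t)$ never increases, and it dominates the
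barrier term $e^{-\ga t}(|u(t,a)|^2+|u(t,b)|^2)$. So the values of $u(t)$ at
$a$ and $b$ are $O(e^{\ga t/2})$. By Green's formula, these two values are all
that one needs in order to compare $u$ with a solution for the \emph{sudden}
coupling, in which $H_D$ is replaced by $H$ at $t=0$. The outcome is
inequality \eqref{key}. We then apply it to four choices of the initial vector.

\subsection{Outline of results}

The theorem, stated in full as Theorem \ref{main}, says that
\[
\slim_{T\to+\infty}\frac1T\int_0^T\gr_\ga(t)\,dt
=\sum_{j=1}^NE_jS_\ga\gr_DS_\ga^*E_j+W_-\gr_DW_-^*,
\]
and that the limit is a steady state for $H$. Here $S_\ga:=\gO_+^*\gO_-$, and
$E_1,\dots,E_N$ are the eigenprojections of $H$. In \cite{CNZ} it is assumed
that $(H_D+\tau)^4\gr_D$ is bounded, where $\tau=\|V\|_\infty+1$. We prove the
formula without this assumption. For the trace condition of Definition
\ref{def} we need only the first power of $H_D$.

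The proof in \cite{CNZ} factorizes the resolvent of $H_\ga(t)$ and uses it to
build time-dependent identification operators. It constructs the limits of
$U(t)^*(H_\ga(t)+\tau)^{-1}U(t)$ at both ends of the time axis, shows that
$\gO_\pm-I$ become compact after multiplication by a squared resolvent, and
applies the RAGE theorem. None of these steps is needed here. From \cite{CNZ}
we keep the definitions and the separate treatment of bound and scattering
states. We also quote the same background results: existence of the
propagator, the spectral type of $H$, and trace class scattering for the
time-independent pair $\{H,H_D\}$. The monotonicity of the coupling already
appears in \cite{CNZ}, in resolvent form, in the proof that $\gO_+$ is unitary.

Let us mention the other sources of our argument. Running Cook's method on
scalar products, with an energy bound on one factor, is an idea of Schechter
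\cite{Sch} and Simon \cite{Si} for time-independent form perturbations.
Related stability estimates for propagators are proved in \cite{BLP2}. They
concern compact time intervals and a common form domain, which $H_D$ and
$H_\ga(t)$ do not have. The limit formula for sudden coupling is due to
Aschbacher, Jak\v{s}i\'c, Pautrat and Pillet \cite{AJPP}; see also
\cite[Proposition 2.1]{CNWZ}. Independence of the switching was later proved
for other models, with bounded time-dependent perturbations, in
\cite{CDP,CJN,CMP}. In particular, \cite{CJN} obtains it from the convergence
of a time-dependent wave operator to a stationary one, as we do in Proposition
\ref{ac}. We know of no proof other than that of \cite{CNZ} for the singular
coupling considered here.

Section \ref{s2} collects the facts about $H$ and $H_D$. Section \ref{s3}
contains the comparison inequality and the proof of the theorem.

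\section{Technical preliminaries}\label{s2}

Adding a constant to $V$ multiplies all evolutions by the same phase. It
changes neither the wave operators, nor $\gr_\ga(t)$, nor the $E_j$. We
therefore assume $V\ge1$, so that all Hamiltonians are $\ge I$. Scalar products
are linear in the first argument, and $W^{\pm1,2}:=W^{\pm1,2}(\dR)$. The letter
$C$ denotes constants depending only on $M$, $V$, $a$ and $b$.

\subsection{The forms and Green's formula}

For $f,g\in W^{1,2}$ put $\gamma f:=(f(a),f(b))\in\dC^2$ and
\[
\gh(f,g):=\int_\dR\Big\{\frac{f'\overline{g'}}{2M}+Vf\overline g\Big\}dx,\qquad
\gh_t(f,g):=\gh(f,g)+e^{-\ga t}\langle\gamma f,\gamma g\rangle .
\]
These are the forms of $H$ and $H_\ga(t)$. The form of $H_D$ is the restriction
of $\gh$ to $\ker\gamma$. We abbreviate $\gh[f]:=\gh(f,f)$, and likewise for
$\gh_t$. The norm $\gh[\,\cdot\,]^{1/2}$ is equivalent to that of $W^{1,2}$. It
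is conserved by $e^{-itH}$ on $W^{1,2}$ and by $e^{-itH_D}$ on $\ker\gamma$.

For $g\in\dom(H_D)$ let $\Gamma g\in\dC^2$ consist of the jumps of $g'/(2M)$ at
$a$ and $b$ (right limit minus left limit). Integration by parts on the three
intervals gives
\begin{equation}\label{green}
\gh(f,g)=(f,H_Dg)-\langle\gamma f,\Gamma g\rangle,\qquad
f\in W^{1,2},\quad g\in\dom(H_D).
\end{equation}
For such $f$ and $g$ we have
\begin{equation}\label{tr}
|\gamma f|^2\le C\gh[f],\qquad \gh[g]\le\|H_Dg\|^2,\qquad
|\Gamma g|\le C\|H_Dg\|.
\end{equation}
The first bound is Sobolev's inequality, and the second follows from
$H_D\ge I$. For the third, insert into \eqref{green} two fixed functions with
$\gamma f=(1,0)$ and $\gamma f=(0,1)$.

\subsection{The coupled system and the incoming wave operator}

By \cite{BKNR}, the operator $H$ has finitely many eigenvalues
$\lambda_1,\dots,\lambda_N$ and no singular continuous spectrum. Thus
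\begin{equation}\label{dec}
I=E_1+\dots+E_N+P^{ac}(H).
\end{equation}
Taking $f=H^{-1}x$ and $g=H_D^{-1}y$ in \eqref{green}, we see that
$H^{-1}-H_D^{-1}=(\Gamma H_D^{-1})^*\gamma H^{-1}$ has rank at most two. The
Kuroda--Birman theorem \cite[Theorem XI.9]{RS} states that the wave operators
of two self-adjoint operators exist and are complete if their resolvents differ
by a trace class operator. Hence $W_-$ exists, and
\begin{equation}\label{W}
W_-W_-^*=P^{ac}(H),\qquad e^{-itH}W_-=W_-e^{-itH_D}.
\end{equation}
Moreover, $H_D^{-1}\chi_\kI=0\oplus H_\kI^{-1}\oplus0$ is of trace class,
because by the min-max principle the $k$-th eigenvalue of $H_\kI$ is at least
$k^2/C$. So $H^{-1}\chi_\kI$ is of trace class as well.

\section{The quantum Liouville equation}\label{s3}

\subsection{The unitary evolution}

The closed forms $\gh_t$ have the common domain $W^{1,2}$ and depend smoothly
on $t$. Kisy\'nski's theorem \cite[Theorem 8.1]{Ki}, restated in
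\cite{BLP1,Po}, therefore gives a unique unitary propagator $U(t,s)$ with the
following properties.
\begin{itemize}
\item[(i)] $U(t,s)$ is a bounded operator in $W^{1,2}$. For $f\in W^{1,2}$ the
function $u(t):=U(t,s)f$ lies in $C(\dR;W^{1,2})\cap C^1(\dR;W^{-1,2})$, and
$(i\dot u(t),g)=\gh_t(u(t),g)$ for all $g\in W^{1,2}$.
\item[(ii)] If $f\in\dom(H_\ga(s))$, then $u\in C^1(\dR;\gH)$,
$u(t)\in\dom(H_\ga(t))$ and $i\dot u(t)=H_\ga(t)u(t)$.
\end{itemize}

\begin{lem}\label{energy}
If $s\le t$ and $f\in W^{1,2}$, then $\gh_t[U(t,s)f]\le\gh_s[f]$.
\end{lem}

\begin{proof}
Since $\dom(H_\ga(s))$ is dense in $W^{1,2}$, we may assume that (ii) applies.
With $d:=u(r)-u(t)$ we have
\[
\gh_r[u(r)]-\gh_t[u(t)]=(i\dot u(r),d)+(d,i\dot u(t))
+(e^{-\ga r}-e^{-\ga t})\langle\gamma u(r),\gamma u(t)\rangle .
\]
Divide by $r-t$ and let $r\to t$. The first two terms cancel, and we obtain
$\frac{d}{dt}\gh_t[u(t)]=-\ga e^{-\ga t}|\gamma u(t)|^2\le0$.
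\end{proof}

The sudden coupling has the propagator $\wU(t,s):=\wU(t)\wU(s)^*$, where
$\wU(t):=e^{-itH_D}$ for $t\le0$ and $\wU(t):=e^{-itH}$ for $t\ge0$. Put
$\Gamma_r:=\Gamma$ for $r<0$ and $\Gamma_r:=\gamma$ for $r\ge0$.

\begin{lem}\label{comp}
Let $s\le t$ and $f\in W^{1,2}$. If $s<0$, assume that $f\in\dom(H_D)$. Then
\begin{equation}\label{key}
\|U(t,s)f-\wU(t,s)f\|^2\le
2\,\gh_s[f]^{1/2}\int_s^te^{-\ga|r|/2}\,|\Gamma_r\wU(r,s)f|\,dr .
\end{equation}
\end{lem}

\begin{proof}
For $r\in[s,t]$ let $u(r):=U(r,s)f$ and $v(r):=\wU(r,s)f$. Both functions are
continuous in $W^{1,2}$ and piecewise $C^1$ in $W^{-1,2}$, so the product rule
applies to $(u,v)$. For $r<0$ we have $v(r)\in\dom(H_D)$, and in particular
$\gamma v(r)=0$. By (i) and \eqref{green},
\[
\frac{d}{dr}(u,v)=
\begin{cases}
-i\gh(u,v)+i(u,H_Dv)=i\langle\gamma u,\Gamma v\rangle,& r<0,\\[2pt]
-i\gh_r(u,v)+i\gh(u,v)=-ie^{-\ga r}\langle\gamma u,\gamma v\rangle,& r>0.
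\end{cases}
\]
Lemma \ref{energy} gives
$e^{-\ga r}|\gamma u(r)|^2\le\gh_r[u(r)]\le\gh_s[f]$. In both cases, therefore,
\[
\Big|\frac{d}{dr}(u,v)\Big|\le\gh_s[f]^{1/2}e^{-\ga|r|/2}|\Gamma_rv(r)| .
\]
Finally, unitarity gives
$\|u(t)-v(t)\|^2=2\operatorname{Re}\{(u(s),v(s))-(u(t),v(t))\}$, and
\eqref{key} follows by integration.
\end{proof}

\subsection{Time dependent scattering}

\begin{prop}\label{wave}
The wave operators $\gO_\pm$ exist and are isometric. Moreover,
$e^{itH}U(t)\to\gO_+^*$ strongly as $t\to+\infty$, so $\gO_+$ is unitary.
\end{prop}

\begin{proof}
By \eqref{tr} and the conservation of $\gh$, on the two half-lines inequality
\eqref{key} gives
\begin{align}
\|U(t,s)f-e^{-i(t-s)H_D}f\|^2&\le C\ga^{-1}e^{\ga t/2}\|H_Df\|^2,
& s\le t\le0,\label{past}\\
\|U(t,s)f-e^{-i(t-s)H}f\|^2&\le C\ga^{-1}e^{-\ga s/2}\gh_s[f],
& 0\le s\le t.\label{future}
\end{align}
We make three choices of $f$.
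\begin{itemize}
\item In \eqref{past} take $f=e^{-isH_D}g$ with $g\in\dom(H_D)$. Then
$\|H_Df\|=\|H_Dg\|$, so $U(t)^*e^{-itH_D}g$ is Cauchy as $t\to-\infty$.
\item In \eqref{future} take $f=e^{-isH}g$ with $g\in W^{1,2}$. Then
$\gh_s[f]\le C\gh[g]$, so $U(t)^*e^{-itH}g$ is Cauchy as $t\to+\infty$.
\item In \eqref{future} take $f=U(s)g$ with $g\in W^{1,2}$. Then
$\gh_s[f]\le\gh_0[g]$ by Lemma \ref{energy}, so $e^{itH}U(t)g$ is Cauchy as
$t\to+\infty$.
\end{itemize}
Each of these three unitary families converges on a dense set, hence strongly
to an isometry. The last two families are adjoint to each other, and so are
their limits.
\end{proof}

\subsection{Large time behavior of the scattering states}

From now on $\gr_D\ge0$ is any bounded operator commuting with $H_D$, and
$\gr_\ga(t)$ is given by \eqref{rho}. Consider the isometries
\begin{equation}\label{Om}
\gO(t):=U(t)\gO_-e^{itH_D}=\slim_{s\to-\infty}U(t,s)e^{i(t-s)H_D}.
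\end{equation}
Then $\gr_\ga(t)=\gO(t)\gr_D\gO(t)^*$, and hence
\begin{equation}\label{int}
\gr_\ga(t)\gO(t)=\gO(t)\gr_D .
\end{equation}

\begin{prop}\label{ac}
For every $g\in\gH^{ac}(H_D)$ we have $\gO(t)g\to W_-g$ as $t\to+\infty$.
Consequently,
\begin{equation}\label{aclim}
\slim_{t\to+\infty}\gr_\ga(t)P^{ac}(H)=W_-\gr_DW_-^* .
\end{equation}
\end{prop}

\begin{proof}
By density we may assume $g\in\gH^{ac}(H_D)\cap\dom(H_D)$. Apply \eqref{key}
with $s<0<t$ and $f=e^{i(t-s)H_D}g$. Here $\gh_s[f]=\gh[g]$ and
$\wU(r,s)f=\wU(r)e^{itH_D}g$. Letting $s\to-\infty$, we get
\[
\|\gO(t)g-e^{-itH}e^{itH_D}g\|^2\le
2\,\gh[g]^{1/2}\int_\dR e^{-\ga|r|/2}\,|B_re^{itH_D}H_Dg|\,dr ,
\]
where $B_r:=\Gamma_r\wU(r)H_D^{-1}$. By \eqref{tr}, the operators
$B_r:\gH\to\dC^2$ satisfy $\|B_r\|\le C$. By the Riemann--Lebesgue lemma,
$e^{itH_D}H_Dg\to0$ weakly as $t\to+\infty$. So the integrand tends to zero for
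every $r$, and the integral tends to zero by dominated convergence. Since
$e^{-itH}e^{itH_D}g\to W_-g$, the first claim follows.

Now let $g\in\gH^{ac}(H_D)$ be arbitrary. Then $\gr_Dg\in\gH^{ac}(H_D)$ too,
and \eqref{int} gives
\[
\gr_\ga(t)W_-g-W_-\gr_Dg
=\gr_\ga(t)(W_--\gO(t))g+(\gO(t)-W_-)\gr_Dg\longrightarrow0 .
\]
Taking $g=W_-^*x$ with $x\in\gH$ and using \eqref{W}, we obtain \eqref{aclim}.
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $\ga>0$, and let $\gr_D\ge0$ be a bounded operator commuting with $H_D$.
Let $E_j$ be the eigenprojection of $H$ for the eigenvalue $\lambda_j$,
$j=1,\dots,N$, and put $S_\ga:=\gO_+^*\gO_-$. Then
\begin{equation}\label{formula}
\gr_\ga:=\slim_{T\to+\infty}\frac1T\int_0^T\gr_\ga(t)\,dt
=\sum_{j=1}^NE_jS_\ga\gr_DS_\ga^*E_j+W_-\gr_DW_-^* .
\end{equation}
If $H_D\gr_D$ is bounded, and in particular if $(H_D+\tau)^4\gr_D$ is bounded,
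then $\gr_\ga$ is a steady state for $H$.
\end{thm}

\begin{proof}
By Proposition \ref{wave}, as $t\to+\infty$,
\[
A(t):=e^{itH}\gr_\ga(t)e^{-itH}
=\big(e^{itH}U(t)\big)\,\gO_-\gr_D\gO_-^*\,\big(U(t)^*e^{-itH}\big)
\longrightarrow S_\ga\gr_DS_\ga^*
\]
strongly. We have $\gr_\ga(t)E_j=e^{-it(H-\lambda_j)}A(t)E_j$, and the time
average of $e^{-it(H-\lambda_j)}$ converges strongly to $E_j$ by the spectral
theorem. Hence the time average of $\gr_\ga(t)E_j$ converges strongly to
$E_jS_\ga\gr_DS_\ga^*E_j$. Together with \eqref{aclim} and \eqref{dec}, this
proves \eqref{formula}.

The right-hand side of \eqref{formula} is bounded and non-negative, and it
commutes with $H$ by \eqref{W}. If $H_D\gr_D$ is bounded, then so is
\[
H\gr_\ga=\sum_{j=1}^N\lambda_jE_jS_\ga\gr_DS_\ga^*E_j+W_-H_D\gr_DW_-^*.
\]
In that case $\gr_\ga\chi_\kI=(H\gr_\ga)(H^{-1}\chi_\kI)$ is of trace class.
\end{proof}

\begin{rem}
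The last assertion does require some decay of $\gr_D$. The projection
$P^{ac}(H_D)$ is a steady state for $H_D$, but the corresponding $\gr_\ga$
differs from $I$ by an operator of finite rank and so is not a state.
\end{rem}

\begin{rem}
The same proof works when $e^{-\ga t}$ is replaced by a positive non-increasing
function $c\in C^2(\dR)$ with
$\int_{-\infty}^0c^{-1/2}\,dt+\int_0^\infty c^{1/2}\,dt<\infty$. The weight in
\eqref{key} becomes $c(r)^{-1/2}$ for $r<0$ and $c(r)^{1/2}$ for $r>0$.
\end{rem}

\subsection{The initial condition and the limit of sudden coupling}

We end with two by-products, which were not used above. The first confirms
that \eqref{rho} starts from $\gr_D$. By \eqref{past} and \eqref{Om},
\[
\|\gO(t)g-g\|\le C\ga^{-1/2}e^{\ga t/4}\|H_Dg\|,\qquad
t\le0,\quad g\in\dom(H_D).
\]
So $\gO(t)\to I$ strongly as $t\to-\infty$, and \eqref{int} shows that
$\gr_\ga(t)\to\gr_D$ strongly. If $H_D\gr_D$ is bounded, the convergence holds
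in norm:
\begin{equation}\label{init}
\|\gr_\ga(t)-\gr_D\|\le2\|(\gO(t)-I)\gr_D\|
\le C\ga^{-1/2}e^{\ga t/4}\|H_D\gr_D\|,\qquad t\le0 .
\end{equation}

The second concerns fast switching, again for bounded $H_D\gr_D$. Taking $s=0$
and $t\to+\infty$ in \eqref{future} gives $\|(\gO_+-I)E_j\|=O(\ga^{-1/2})$. The
$j$-th term of the sum in \eqref{formula} equals
$(\gO_+E_j)^*\gr_\ga(0)\,\gO_+E_j$. Thus \eqref{init} at $t=0$ yields
\[
\Big\|\gr_\ga-\sum_{j=1}^NE_j\gr_DE_j-W_-\gr_DW_-^*\Big\|=O(\ga^{-1/2}),
\qquad\ga\to\infty .
\]
In other words, $\gr_\ga$ converges in norm to the steady state produced by
the sudden coupling \cite{AJPP,CNZ}.

\begin{thebibliography}{99}

\bibitem{AJPP}
Aschbacher, W., Jak\v{s}i\'c, V., Pautrat, Y., Pillet, C.-A.:
Transport properties of quasi-free fermions.
J. Math. Phys. \textbf{48}, 032101 (2007)

\bibitem{BLP1}
Balmaseda, A., Lonigro, D., P\'erez-Pardo, J.M.:
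On the Schr\"odinger equation for time-dependent Hamiltonians with a constant
form domain. Mathematics \textbf{10}, 218 (2022); arXiv:2112.11063

\bibitem{BLP2}
Balmaseda, A., Lonigro, D., P\'erez-Pardo, J.M.:
On a sharper bound on the stability of non-autonomous Schr\"odinger equations
and applications to quantum control. arXiv:2306.10203

\bibitem{BKNR}
Baro, M., Kaiser, H.-Chr., Neidhardt, H., Rehberg, J.:
A quantum transmitting Schr\"odinger--Poisson system.
Rev. Math. Phys. \textbf{16}, 281--330 (2004)

\bibitem{CDP}
Cornean, H.D., Duclos, P., Purice, R.:
Adiabatic non-equilibrium steady states in the partition free approach.
Ann. Henri Poincar\'e \textbf{13} (2012); arXiv:1006.4272

\bibitem{CJN}
Cornean, H.D., Jensen, A., Nenciu, G.:
Memory effects in non-interacting mesoscopic transport.
Ann. Henri Poincar\'e \textbf{15} (2014); arXiv:1211.0477

\bibitem{CMP}
Cornean, H.D., Moldoveanu, V., Pillet, C.-A.:
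On the steady state correlation functions of open interacting systems.
Commun. Math. Phys. \textbf{331} (2014); arXiv:1305.4410

\bibitem{CNWZ}
Cornean, H.D., Neidhardt, H., Wilhelm, L., Zagrebnov, V.A.:
Cayley transform applied to non-interacting quantum transport.
arXiv:1212.4965

\bibitem{CNZ}
Cornean, H.D., Neidhardt, H., Zagrebnov, V.A.:
The effect of time-dependent coupling on non-equilibrium steady states.
Ann. Henri Poincar\'e \textbf{10}, 61--93 (2009); arXiv:0708.3931.
Numbering refers to the arXiv version.

\bibitem{Ki}
Kisy\'nski, J.:
Sur les op\'erateurs de Green des probl\`emes de Cauchy abstraits.
Studia Math. \textbf{23}, 285--328 (1964)

\bibitem{Po}
Posilicano, A.:
The Schr\"odinger equation with a moving point interaction in three dimensions.
Proc. Amer. Math. Soc. \textbf{135} (2007), Appendix; arXiv:math-ph/0602005

\bibitem{RS}
Reed, M., Simon, B.:
\emph{Methods of Modern Mathematical Physics III: Scattering Theory}.
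Academic Press, New York (1979)

\bibitem{Sch}
Schechter, M.:
A new criterion for scattering theory.
Duke Math. J. \textbf{44}, 863--872 (1977)

\bibitem{Si}
Simon, B.:
Scattering theory and quadratic forms: on a theorem of Schechter.
Commun. Math. Phys. \textbf{53}, 151--153 (1977)

\end{thebibliography}

\end{document}
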